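\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\AGL}{\mathrm{AGL}}

\begin{document}

\title{Products of three involutions in sharply 2-transitive groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a non-split sharply 2-transitive group of finite Morley rank. We show that the products of three involutions are generic in a coset of the subgroup generated by the translations. If $G$ is simple, it follows that the rank $n$ of the set of involutions and the rank $k$ of a line in the associated geometry satisfy $n>3k$, improving the bound $n>2k+1$ of Clausen and Tent. We also obtain inequalities without assuming simplicity, and a new splitting criterion.
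\end{abstract}

\section{Introduction}\label{sec:introduction}

For any field $K$ the group $\AGL_1(K)\cong K\rtimes K^*$ acts sharply 2-transitively on $K$. It is \emph{split}, meaning that it has a nontrivial abelian normal subgroup. All finite sharply 2-transitive groups share this property, but infinite ones need not \cite{rips-segev-tent,rips-tent}. Borovik and Nesin \cite{borovik-nesin} conjectured that the groups $\AGL_1(K)$ with $K$ algebraically closed are the only infinite sharply 2-transitive groups of finite Morley rank. Alt\i nel, Berkman, and Wagner \cite{abw} proved splitting in characteristic $2$, and they proved the conjecture for split groups of every other characteristic. Splitting is also known for nilpotent point stabilizers \cite[Theorem 11.73]{borovik-nesin} and in Morley rank $6$ \cite{ct}. We refer to \cite{tent} for a recent survey.

Suppose that $G$ is a non-split example of finite Morley rank. Its set $J$ of involutions carries a point-line geometry whose lines are affine lines over an algebraically closed field $K$. Put $n=\MR(J)$ and $k=\MR(K)$, so that $\MR(G)=2n$. Borovik and Nesin showed that $n>2k$. Clausen and Tent \cite[Theorem 4.10]{ct} improved this to
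\[ n>2k+l,\qquad\text{where } l=\MR(J^3)-\MR(J^2), \]
and proved that $l\geq 1$. In \cite{ct-mock} they extended the resulting bound $n>2k+1$ to Frobenius groups of odd type.

We determine $l$. Let $N=\langle J^2\rangle$ be the smallest nontrivial normal subgroup of $G$ and put $m=\MR(G/N)$. We show that $J^3$ is generic in a coset of $N$, so that
\[ l=k-m \qquad\text{and}\qquad n>3k-m. \]
In particular, if $G$ is simple, then $l$ has its largest possible value $k$, and $n>3k$. Whether or not $G$ is simple, we obtain $\MR(G)>5k$ unless $K$ is a bad field, i.e.\ unless $K^*$ has a proper infinite definable subgroup. For $k=1$ these bounds give nothing new. We therefore add a result which does apply in that case: if $K$ is not a bad field, then the centre of a point stabilizer has order $2$. We do not settle the splitting conjecture, which remains open already in Morley rank $8$.

The main new ingredient is a version for Morley rank of the second moment argument familiar from finite 2-designs. It shows that a line meets a generic member of any $G$-invariant family of sufficiently large subsets of $J$. We combine it with the theorem of Clausen and Tent that $J$ contains no generic projective plane, which builds on work of Fr\'econ \cite{frecon}. We include a short proof of the case that we need.

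\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a non-split sharply 2-transitive group of finite Morley rank, possibly with additional structure. By \cite{abw} its characteristic is not $2$, i.e.\ its involutions have fixed points. The given action can then be identified with the conjugation action on the set $J$ of involutions, whose elements we call \emph{points}. We write $J^r$ for the set of products of $r$ involutions and call the elements of $J^2$ \emph{translations}. Rank and degree mean Morley rank and Morley degree. We use freely that rank is definable and additive.

The following properties can be found in \cite[Section 11.4]{borovik-nesin} and \cite[Section 2]{ct}. The last one is Neumann's splitting criterion.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item[(a)] For $i,j\in J$ there is a unique $s\in J$ with $i^s=j$.
\item[(b)] The only involution in $\Cen(i)$ is $i$.
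\item[(c)] The nontrivial translations form one conjugacy class and have no fixed points.
\item[(d)] $J^2$ is not a subgroup of $G$.
\end{enumerate}
\end{fact}

The \emph{lines} are the sets
\[ \ell_\sigma=\{r\in J : r\sigma\in J\},\qquad \sigma\in J^2\setminus\{1\}. \]
Thus the factorizations of $\sigma$ into two involutions are exactly $\sigma=r\cdot r\sigma$ with $r\in\ell_\sigma$. For a line $\lambda$ we put $U_\lambda=\{pq: p,q\in\lambda\}$.

\begin{fact}[{\cite[Section 11.4]{borovik-nesin}, \cite[Sections 3 and 4]{ct}, \cite{abw}}]\label{fact:lines}
Let $\lambda$ be a line and $i\in\lambda$.
\begin{enumerate}
\item[(a)] Two distinct points $p,q$ lie on exactly one line, namely $\ell_{pq}$.
\item[(b)] $U_\lambda$ is the centralizer of each of its nontrivial elements, $\lambda=U_\lambda i$, and $\lambda^i=\lambda$.
\item[(c)] The groups $G$ and $U_\lambda$ are connected.
\item[(d)] If $s\in J\setminus\lambda$, then $\lambda\cap\lambda^s=\emptyset$. The map $s\mapsto\lambda^s$ is injective on $J\setminus\lambda$.
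\item[(e)] $N_G(\lambda)=U_\lambda\rtimes T$, where $T=N_G(\lambda)\cap\Cen(i)$. This group acts on $\lambda$ as $\AGL_1(K)$ for an algebraically closed field $K$ of characteristic $\neq 2$, with $U_\lambda\cong K_+$ and $T\cong K^*$.
\end{enumerate}
\end{fact}

Put $n=\MR(J)$ and $k=\MR(\lambda)=\MR(T)\geq 1$. Then $\MR(G)=2n$ and $\MR(J^2)=2n-k$. By (c), the sets $J$ and $J^2$ and all lines have degree $1$. There is more than one line by Fact~\ref{fact:basic} (d). Since distinct lines share at most one point and $J$ has degree $1$, we have $k<n$.

Let $N=\langle J^2\rangle$. The next lemma is essentially Proposition 4.1 and the proof of Corollary 4.3 in \cite{ct}.

\begin{lemma}\label{lem:N}
The group $N$ is definable and connected, and it is contained in every nontrivial normal subgroup of $G$. The number $m=\MR(G/N)$ satisfies $m<k$, and $m=0$ if and only if $G$ is simple.
\end{lemma}
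\begin{proof}
As $N$ is generated by the connected groups $U_\lambda$, it is definable and connected by Zil'ber's indecomposability theorem. Let $g\neq 1$ lie in a normal subgroup and let $i$ be a point moved by $g$. The subgroup contains the nontrivial translation $ii^g=(g^{-1})^ig$, and hence all of $J^2$. Since $G$ is connected, it follows that $G$ is simple exactly when $m=0$.

From $J^2\subseteq N$ we get $m\leq k<n$. Since $i^{is}=i^s$, the group $N$ is transitive on $J$. So the groups $N\cap\Cen(p)$, $p\in J$, have rank $n-m>0$. They pairwise intersect trivially, so their union is generic in $N$. This union meets $J^2$ only in $1$. Hence $\MR(J^2)<\MR(N)$, that is, $m<k$.
\end{proof}

\section{Counting in the point-line geometry}\label{sec:geometry}

We begin with the second moment argument. It uses only that $G$ is 2-transitive on $J$.

\begin{lemma}\label{lem:moment}
Let $G$ act definably on a nonempty definable set $A$. Let $(X_\alpha:\alpha\in A)$ be a uniformly definable family of subsets of $J$ such that $X_{\alpha^g}=X_\alpha^g$ and $\MR(X_\alpha)=n-s>0$ for all $\alpha\in A$ and $g\in G$. If $C\subseteq J$ is definable of rank $c\geq s$, then
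\[ \MR(\{\alpha\in A:\MR(X_\alpha\cap C)=c-s\})=\MR(A). \]
\end{lemma}
\begin{proof}
Put $a=\MR(A)$ and consider
\[ I_1=\{(\alpha,x): x\in X_\alpha\},\qquad I_2=\{(\alpha,x,y): x,y\in X_\alpha,\ x\neq y\}. \]
These sets have rank $a+n-s$ and $a+2(n-s)$, respectively. By transitivity, the fibres of $I_1$ over the points $x\in J$ all have the same rank, which must be $a-s$. By 2-transitivity, the fibres of $I_2$ over the pairs of distinct points all have rank $a-2s$. Therefore
\begin{align}
\MR(I_1\cap(A\times C))&=a-s+c,\label{eq:first}\\
\MR(I_2\cap(A\times C\times C))&\leq a-2s+2c.\label{eq:second}
\end{align}

For $0\leq f\leq c$ let $A_f=\{\alpha\in A:\MR(X_\alpha\cap C)=f\}$. By \eqref{eq:first} there is some $f$ with
\[ \MR(A_f)+f=a-s+c. \]
As $\MR(A_f)\leq a$, we have $f\geq c-s$. If $f>0$, then \eqref{eq:second} gives $\MR(A_f)+2f\leq a-2s+2c$, and subtracting yields $f\leq c-s$. This inequality also holds if $f=0$. Hence $f=c-s$ and $\MR(A_f)=a$.
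\end{proof}

We will apply the lemma to the sets introduced in the proof of \cite[Theorem 4.10]{ct}. For $\alpha\in J^3\setminus J$ put
\[ X_\alpha=\{x\in J: x\alpha\in J^2\}. \]
This set is nonempty and $X_{\alpha^g}=X_\alpha^g$. If $x\in X_\alpha$, then $x\alpha\neq 1$, and the line $\ell_{x\alpha}$ does not contain $x$ because $\alpha\notin J$. Consider the cone
\[ P(x)=\bigcup_{v\in\ell_{x\alpha}}\ell_{xv}. \]
The lines in this union meet only in $x$, so $P(x)$ has rank $2k$ and degree $1$. Moreover, $P(x)^x=P(x)$.

\begin{lemma}\label{lem:cone}
Let $x\in X_\alpha$, $v\in\ell_{x\alpha}$ and $p\in\ell_{xv}$. Then $p\in X_\alpha$ and $\ell_{xv}\subseteq P(p)$. In particular, $P(x)\subseteq X_\alpha$.
\end{lemma}
\begin{proof}
Write $x\alpha=vw$ with $w\in J$, and $xv=pq$ with $q\in\ell_{xv}\setminus\{p\}$. Then $\alpha=pqw$. Hence $p\in X_\alpha$ and $q\in\ell_{p\alpha}$, and so $\ell_{xv}=\ell_{pq}\subseteq P(p)$.
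\end{proof}

The following proposition is due to Clausen and Tent, who deduce it from the non-existence of generic projective planes \cite[Proposition 4.9]{ct}. We give their argument in a shortened form using types.

\begin{proposition}\label{prop:no plane}
For every $\alpha\in J^3\setminus J$ we have $\MR(X_\alpha)>2k$.
\end{proposition}
\begin{proof}
Suppose not. Then $\MR(X_\alpha)=2k$ by Lemma~\ref{lem:cone}. We work in a saturated elementary extension, over a small model $M$ containing $\alpha$, and treat lines as imaginary elements. Independence is over $M$ unless stated otherwise. Recall that types over $M$ are stationary.

Choose $x$ generic in $X_\alpha$ over $M$ and $v$ generic in $\ell_{x\alpha}$ over $Mx$. Let $p,p'$ be generic points of $\lambda=\ell_{xv}$ over $Mxv$ which are independent over $Mxv$. Both realize the generic type of $P(x)$ over $Mx$. Hence they have the same type $\mathfrak p$ over $M$, and $\mathfrak p$ has rank $2k$ because $P(x)\subseteq X_\alpha$.

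We have $\MR(x,v,p,p'/M)=5k$. The point $x$ lies on $\ell_{pp'}$, and $v$ is the intersection of this line with $\ell_{x\alpha}$. So $\MR(x,v/Mpp')\leq k$. It follows that $\MR(p,p'/M)=4k$, i.e.\ $p$ and $p'$ are independent. Since $\MR(p,p'/M\lambda)=2k$, the type $\mathfrak q$ of $\lambda$ over $M$ has rank $2k$. Also $p'\in P(p)$ by Lemma~\ref{lem:cone}.

By stationarity, any two independent realizations $q,q'$ of $\mathfrak p$ have the following properties:
\begin{enumerate}
\item[(i)] $\ell_{qq'}$ realizes $\mathfrak q$;
\item[(ii)] $q'$ is generic in $P(q)$ over $Mq$.
\end{enumerate}
As $P(q)$ has degree $1$ and is normalized by $q$, property (ii) implies:
\begin{enumerate}
\item[(iii)] $(q')^q$ realizes $\mathfrak p$.
\end{enumerate}

Now let $z,q,q'$ be three independent realizations of $\mathfrak p$ and put $\delta=\ell_{qq'}$. Since $\MR(z/M\delta)=2k>k$, we have $z\notin\delta$. The points $q^z$ and $(q')^z$ realize $\mathfrak p$ by (iii). They are independent, because the pair has rank $4k$ over $Mz$. So $\delta$ and $\delta^z$ both realize $\mathfrak q$. By Fact~\ref{fact:lines} (d) they are disjoint and
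\[ \MR(\delta,\delta^z/M)=\MR(\delta,z/M)=4k. \]
Thus two independent realizations of $\mathfrak q$ are disjoint.

On the other hand, $\ell_{zq}$ and $\ell_{zq'}$ realize $\mathfrak q$ and meet exactly in $z$. The triple $(z,q,q')$ has rank $6k$ over $M$, and rank at most $2k$ over $M$ and these two lines. Hence the two lines are independent. This contradicts the stationarity of $\mathfrak q$.
\end{proof}

\section{Rank inequalities}\label{sec:rank}

For $i,a,b,c\in J$ we have $abc=i(ia)(bc)$. Hence $J^3$ is contained in the coset $iN$, which does not depend on $i$.

\begin{theorem}\label{thm:generic}
The set $J^3$ is generic in $iN$. More precisely, there is a definable generic subset $A$ of $iN$ with $A\subseteq J^3\setminus J$ such that
\[ \MR(X_\alpha)=n-k+m\quad\text{for all }\alpha\in A. \]
In particular, $\MR(J^3)-\MR(J^2)=k-m$.
\end{theorem}
\begin{proof}
Let $\mu\colon J\times J\times J\to J^3$ be the product map. We have $abc\in J$ if and only if $b=c$ or $a\in\ell_{bc}$. So $\mu^{-1}(J)$ has rank $2n+k<3n$. For $\alpha\in J^3\setminus J$ the fibre $\mu^{-1}(\alpha)$ has rank $\MR(X_\alpha)+k$, since every nontrivial translation has a rank $k$ set of factorizations into two involutions. Choose $s$ such that the set
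\[ A=\{\alpha\in J^3\setminus J:\MR(X_\alpha)=n-s\} \]
has a preimage of rank $3n$. Then $A$ is invariant under conjugation and
\[ \MR(A)=2n-k+s. \]
Since $\MR(A)\leq 2n$, we have $s\leq k<n$. Moreover, $A$ has degree $1$, as two disjoint subsets of full rank would have disjoint generic preimages in $J\times J\times J$. It follows that
\[ S=\{g\in G:\MR(A\cap gA)=\MR(A)\} \]
is a subgroup of $G$.

We claim that $U_\lambda\leq S$ for every line $\lambda$. As $k\geq s$, Lemma~\ref{lem:moment} applies with $C=\lambda$. It shows that
\[ A'=\{\alpha\in A:\MR(X_\alpha\cap\lambda)=k-s\} \]
has rank $2n-k+s$. Put
\[ \Omega=\{(x,\tau)\in\lambda\times J^2: x\tau\in A'\}. \]
The fibre of the product map $\Omega\to A'$ over $\alpha$ is in definable bijection with $X_\alpha\cap\lambda$, so it has rank $k-s$. Therefore $\MR(\Omega)=2n$. Thus $\Omega$ is generic in $\lambda\times J^2$, a set of rank $2n$ and degree $1$.

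Let $u\in U_\lambda$. The map $(x,\tau)\mapsto(u^{-1}x,\tau)$ is a definable permutation of $\lambda\times J^2$. Hence
\[ \Omega_u=\{(x,\tau)\in\Omega:(u^{-1}x,\tau)\in\Omega\} \]
still has rank $2n$. The product map sends $\Omega_u$ into $A\cap uA$ with fibres of rank at most $k-s$. So $\MR(A\cap uA)\geq 2n-k+s=\MR(A)$, which proves the claim.

It follows that $N\leq S$. Consequently the set $\{(g,\alpha)\in N\times A: g\alpha\in A\}$ has rank $\MR(N)+\MR(A)$. It embeds into $A\times A$ by $(g,\alpha)\mapsto(\alpha,g\alpha)$, so $\MR(N)\leq\MR(A)$. As $A\subseteq J^3\subseteq iN$, all three sets have rank $2n-m$. Hence $s=k-m$.
\end{proof}

By \cite[Proposition 4.1]{ct}, the elements of $N$ are products of boundedly many translations. We can now give an absolute bound.

\begin{corollary}
Every element of $N$ is a product of three translations.
\end{corollary}
\begin{proof}
Let $g\in N$. The sets $J^3$ and $gJ^3$ are generic in $iN$, which has degree $1$, so they intersect. As $J^3$ is closed under inversion, $g\in J^6$.
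\end{proof}

Let $\lambda$, $i$ and $T\cong K^*$ be as in Fact~\ref{fact:lines} (e), and put $t=\MR(T\cap N)$. Since $T/(T\cap N)$ embeds into $G/N$, Lemma~\ref{lem:N} gives $t\geq k-m\geq 1$.

\begin{theorem}\label{thm:main}
We have
\[ n>3k-m\qquad\text{and}\qquad n\geq k+m+t. \]
Consequently $\MR(G)>4k+t$.
\end{theorem}
\begin{proof}
For $\alpha$ as in Theorem~\ref{thm:generic}, Proposition~\ref{prop:no plane} yields $n-k+m>2k$. This is the first inequality.

The stabilizer of $\lambda$ in $N$ is $U_\lambda\rtimes(T\cap N)$, so the $N$-orbit of $\lambda$ has rank $2n-m-k-t$. This orbit contains the lines $\lambda^{is}=\lambda^s$ for $s\in J\setminus\lambda$. They form a set of rank $n$ by Fact~\ref{fact:lines} (d). This gives the second inequality, and the last one is the sum of the two.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] If $G$ is simple, then $J^3$ is generic in $G$ and $n>3k$, so $\MR(G)\geq 6k+2$.
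\item[(b)] If $K$ is not a bad field, then $\MR(G)>5k$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) we have $m=0$. In (b) the infinite definable subgroup $T\cap N$ must equal $T$, so $t=k$.
\end{proof}

\begin{remark}
We do not know whether $G$ must be simple when $k>1$, nor whether $n>3k$ holds without this assumption. The first inequality of Theorem~\ref{thm:main} is stronger than $n>2k+1$ except in the extreme case $m=k-1$.
\end{remark}

\section{The centre of a point stabilizer}\label{sec:centre}

Keep $\lambda$, $i$ and $T$ as above and put $H=\Cen(i)$. For $y\in Z(H)$ and a point $p=i^g$ we write $y_p=y^g$. This does not depend on the choice of $g$. Note that $i_p=p$, and that $p$ is the only fixed point of $y_p$ if $y\neq1$.

If $y\neq 1$ and $p\neq q$, then $y_qy_p^{-1}$ is a nontrivial translation. Indeed, choosing $s\in J$ with $p^s=q$ we get
\begin{equation}\label{eq:translation}
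y_qy_p^{-1}=s\cdot y_psy_p^{-1}\in J^2\setminus\{1\}.
\end{equation}

The following lemma is a special case of \cite[Theorem 1]{sozutov}. We give a direct proof.

\begin{lemma}\label{lem:central dilation}
$Z(H)\cap T=\{1,i\}$.
\end{lemma}
\begin{proof}
Clearly $i\in Z(H)\cap T$. Let $y\in Z(H)\cap T$. Since $G$ is transitive on incident point-line pairs, $y_p$ normalizes every line $\delta$ through $p$. In $N_G(\delta)\cong\AGL_1(K)$ the elements $y_p$, $p\in\delta$, are conjugate. If $y\neq 1$, they make up a coset of $U_\delta$. Any two points lie on a line, so for $y,y'\in Z(H)\cap T$ with $yy'\neq 1$ and any points $p,q$ we have
\[ y_p\,y'_q=(yy')_r\quad\text{for some } r\in J. \]

Suppose that $z\in Z(H)\cap T$ and $z\neq 1,i$. Choose $p\neq q$ and put $\sigma=z_p(z^{-1})_q$, a nontrivial translation by \eqref{eq:translation}. For any $r\in J$ there are points $u,v$ with
\[ \sigma r=z_p\,(z^{-1})_q\,i_r=z_p\,(z^{-1}i)_u=i_v\in J. \]
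Then also $r\sigma\in J$. Hence $\ell_\sigma=J$, contradicting $k<n$.
\end{proof}

We need two results on 2-subgroups of groups of finite Morley rank. A connected group containing an involution has infinite Sylow 2-subgroups \cite{bbc}. Sylow 2-subgroups are conjugate, and their connected components are central products of a divisible abelian group and a definable connected nilpotent group of bounded exponent \cite[Chapters 6 and 10]{borovik-nesin}. If there is only one involution, the second factor is trivial and the first is either trivial or isomorphic to $\mathbb Z(2^\infty)$.

\begin{theorem}\label{thm:centre}
If $K$ is not a bad field, then $Z(H)=\{1,i\}$.
\end{theorem}
\begin{proof}
Suppose that $z\in Z(H)$ and $z\neq 1,i$. By sharp 2-transitivity, the elements $az_p$ with $a,p\in J$ and $a\neq p$ form one conjugacy class. They are nontrivial, since $z$ is not an involution.

These elements have fixed points. To see this, take points $x\neq p$ and let $a\in J$ satisfy $x^a=x^{z_p^{-1}}$. Then $az_p$ fixes $x$. Here $a\neq p$, as $pz_p=(iz)_p$ fixes only $p$. So we may choose $a_0\neq p_0$ such that $h=a_0z_{p_0}$ lies in $H$. Put $C=\Cen(h)$. Then $C\leq H$, and $C$ contains $i$ and $z$.

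We compute the rank and degree of $C$ by counting the set
\[ F=\{(a,p,b,q)\in J\times J\times J\times J: p\neq q,\ az_p=bz_q\} \]
in two ways. The defining equation says that $ba=z_qz_p^{-1}$. By \eqref{eq:translation}, for each pair $p\neq q$ its solutions are parametrized by the points $b$ of a line. Since $G$ is regular on such pairs, $F$ is in definable bijection with $G\times\lambda$. Hence $F$ has rank $2n+k$ and degree $1$.

Let $F_0\subseteq F$ be defined by $a\neq p$ and $b\neq q$. Its elements are the tuples
\[ (a_0^g,\ p_0^g,\ a_0^{cg},\ p_0^{cg}),\qquad g\in G,\quad c\in C\setminus\{1\}, \]
and $g,c$ are determined by the tuple. So $F_0$ is in definable bijection with $G\times(C\setminus\{1\})$. In particular $\MR(C)\leq k<n$, and therefore $h$ is not conjugate to $iz$, whose centralizer is $H$. Thus for a tuple in $F$ we have $a=p$ if and only if $b=q$. In that case $(iz)_p=(iz)_q$, which is impossible for $p\neq q$. Hence $F=F_0$, and $C$ is connected of rank $k$.

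As $C$ is connected and contains exactly one involution, it contains a copy of $\mathbb Z(2^\infty)$. So does $T\cong K^*$. Both copies are connected components of Sylow 2-subgroups of $H$, so they are conjugate in $H$. Hence $C\cap T^g$ is infinite for some $g\in H$. Since $K$ is not a bad field, $T^g\leq C$. Comparing ranks gives $C=T^g$. Thus $z\in T^g$, and so $z\in T$ because $z$ is central in $H$. This contradicts Lemma~\ref{lem:central dilation}.
\end{proof}

The theorem applies whenever $k=1$. This includes the groups of rank $8$ and $10$ left open in \cite{ct-mock}.

\begin{corollary}
An infinite sharply 2-transitive group of Morley rank at most $10$ and characteristic $\neq 2$ is isomorphic to $\AGL_1(K)$ for an algebraically closed field $K$ if the centre of a point stabilizer has more than two elements.
\end{corollary}
\begin{proof}
If the group did not split, then $n\leq 5$ together with Theorem~\ref{thm:main} and Lemma~\ref{lem:N} would force $k=1$. Then $K^*$ is strongly minimal, and Theorem~\ref{thm:centre} gives a contradiction. So the group splits, and we conclude by \cite{abw}.
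\end{proof}

\end{document}
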